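\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Stably finite simple $k$-graph algebras]{Stably finite simple $C^*$-algebras associated to higher-rank graphs}
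\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L05; Secondary 46L35}
\keywords{Graph algebra, $k$-graph, Elliott invariant}

\begin{document}

\begin{abstract}
For each $k\ge2$ we determine which unital, stably finite, classifiable $C^*$-algebras $A$ are Morita equivalent to twisted $k$-graph algebras. The condition is that $\TT^{k-1}$ acts on the trace simplex of $A$ so that the invariant affine functions form the closure of the image of $K_0(A)$, and that $K_1(A)$ is torsion free if $k=2$. In real rank zero no twist is needed: every such $A$ is Morita equivalent to a $3$-graph algebra, and to a $2$-graph algebra exactly when $K_1(A)$ is torsion free.
\end{abstract}

\maketitle

\section{Introduction}

For a row-finite directed graph $E$, one knows both when $C^*(E)$ is simple and which simple algebras occur. On the stably finite side the answer has two parts:
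\begin{enumerate}\renewcommand{\theenumi}{\arabic{enumi}}
\item\label{it:one} a simple, stably finite graph algebra is AF \cite{KPR}; and
\item\label{it:two} every AF algebra is Morita equivalent to a graph algebra \cite{Dr}.
\end{enumerate}

Kumjian and Pask \cite{KP} introduced $k$-graphs, which give combinatorial models for a wider class of $C^*$-algebras. Robertson and Sims \cite{RS} completed the description of when these algebras are simple: the $k$-graph must be cofinal and have no local periodicity. That leaves the question of which simple algebras the models produce.

Statement \eqref{it:one} fails for $k=2$. Pask, Raeburn, R\o rdam and Sims \cite{PRRS} obtained many simple A$\TT$ algebras from $2$-graphs, including the irrational rotation algebras and some algebras not of real rank zero. Further families come from coverings \cite{KPS0}, crossed products \cite{FPS} and twists by $2$-cocycles \cite{KPS}. Criteria for $k$-graph algebras to be AF, stably finite or purely infinite are studied in \cite{ES,CaHS,Pa}. To our knowledge, no analogue of \eqref{it:one} and \eqref{it:two} has been found for any $k\ge2$.

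We give one for every $k\ge2$, within the class of algebras covered by the Elliott classification theorem. Theorem~\ref{thm:main} determines which stably finite algebras in this class are Morita equivalent to twisted $k$-graph algebras. Theorem~\ref{thm:rr0} treats real rank zero without twists. It shows that $3$-graphs give every such algebra, and that torsion in $K_1$ is the only obstruction for $2$-graphs. Corollary~\ref{cor} shows that real rank zero is also necessary when there are countably many extreme traces. It shows too that every unital, stably finite, classifiable algebra of real rank zero has a $C^*$-diagonal with Cantor spectrum. Putnam \cite{Pu} constructed such models when the $K$-groups are torsion free. The general groupoid models of \cite{Li,DPS} allow torsion, but use unit spaces of positive dimension.

We do not address whether every simple $k$-graph algebra is classifiable. Outside real rank zero we do not determine when the twist can be removed; Appendix~\ref{app} shows that sometimes it cannot.

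The difficulty in rank at least $3$ is that commuting matrices need not admit associative factorisation rules. We build the $k$-graph from $k-1$ independent families of $2$-graphs lying over one Bratteli diagram. Associativity is then automatic, and the problem becomes one of writing a module map as a positive sum of tensor products. Several other ideas are borrowed. R\o rdam \cite{Ro1} realised $K$-groups as the kernel and cokernel of $1-t$ on a torsion-free group. Letting a small part of each connecting map carry the $K$-theory, while a large part carries the traces,s follows the range-of-invariant constructions of Thomsen \cite{Th} and Elliott \cite{El}. Modifying factorisation rules by automorphisms comes from \cite{FPS}.

\section{Preliminaries}

\textbf{Higher-rank graphs.} A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each path of degree $n+n'$ is uniquely a product of paths of degrees $n$ and $n'$. All our $k$-graphs are row-finite and have no sources. We use the notation of \cite{KP,RS} for $v\Lambda^n$, the infinite-path space $\Lambda^\infty$, its cylinder sets $Z(\lambda)$ and the shifts $\sigma^n$. We write $|n|=\sum_i n_i$ and $\one=(1,\dots,1)$. The groupoid
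\[
\Gg_\Lambda=\{(x,n-n',y):\sigma^nx=\sigma^{n'}y\}
\]
has basic open sets $Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x)\}$. In a graph with blue and red edges, any range- and source-preserving bijection between the blue-red and the red-blue paths of length two defines a $2$-graph \cite[Section~6]{KP}.

\smallskip
\textbf{Twisted algebras.} Let $c$ be a normalised $\TT$-valued $2$-cocycle on $\Lambda$. The algebra $C^*(\Lambda,c)$ of \cite{KPS} is defined by the Cuntz--Krieger relations with $s_\mu s_\nu=c(\mu,\nu)s_{\mu\nu}$. It is densely spanned by the $s_\mu s_\nu^*$, carries a gauge action of $\TT^k$, and is a twisted $C^*$-algebra of $\Gg_\Lambda$. It is simple if $\Lambda$ is cofinal and aperiodic.

A surjective homomorphism $b:\ZZ^k\to\ZZ^p$ determines a subtorus $\TT^p\subset\TT^k$. Takai duality for its action gives
\begin{equation}\label{eq:takai}
\begin{gathered}
C^*(\Lambda,c)\otimes\mathcal K(\ell^2(\ZZ^p))\cong\Bb\rtimes\ZZ^p,\\
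\Bb=\clsp\{s_\mu s_\nu^*\otimes e_{n-bd(\mu),\,n-bd(\nu)}: n\in\ZZ^p,\ s(\mu)=s(\nu)\},
\end{gathered}
\end{equation}
where $\ZZ^p$ acts by translating $n$.

\smallskip
\textbf{Traces.} Let $\Gg$ be a second countable Hausdorff \'etale groupoid with compact unit space and a continuous $2$-cocycle $\omega$. By \cite[Section~4]{AS} (see \cite{Ne} for $\omega=1$), the tracial states of $C^*(\Gg,\omega)$ correspond bijectively to pairs $(\mathsf m,(\varphi_x))$. Here $\mathsf m$ is an invariant probability measure, and $(\varphi_x)$ is a measurable field of tracial states on the twisted algebras of the isotropy groups. The field is defined $\mathsf m$-almost everywhere and is equivariant for conjugation by $\Gg$. With $W_u$ the canonical unitaries, the trace is
\begin{equation}\label{eq:trace}
f\mapsto\int\sum_{u\in\Gg_x^x}f(u)\varphi_x(W_u)\,d\mathsf m(x).
\end{equation}

\smallskip
\textbf{Classification.} We call a unital $C^*$-algebra $A$ \emph{classifiable} if it is separable, simple, nuclear and $\Zz$-stable and satisfies the UCT. Write $T(A)$ for its tracial states and $\rho_A:K_0(A)\to\Aff(T(A))$ for the pairing. Classifiable algebras are determined up to isomorphism by
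\[
\big(K_0(A),[1_A],K_1(A),T(A),\rho_A\big);
\]
see \cite[Theorem~A]{CGSTW} and the references there. A stably finite classifiable algebra has real rank zero if and only if $\rho_A$ has dense range \cite[Theorem~7.2]{Ro2}.

\smallskip
\textbf{Dimension groups and simplices.} Let $\Delta$ be a metrisable Choquet simplex. We use two standard facts.

(D) Let $G$ be a countable torsion-free abelian group with a homomorphism to $\Aff(\Delta)$ with dense range. Write $x>0$ if the image of $x$ is strictly positive. Then $G$ is a simple dimension group other than $\ZZ$, and its positive real-valued homomorphisms are the multiples of evaluations at points of $\Delta$ \cite{EHS}, \cite[Chapter~14]{Go}. So $G$ is a direct limit of groups $\ZZ^W$ under matrices with all entries at least $2$. Hence the inclusion of a finitely generated subgroup $L$ factors as $L\to\ZZ^W\to G$, with basis vectors sent to elements $>0$. We can arrange that finitely many prescribed elements $x>0$ of $L$ have all coordinates in $\ZZ^W$ as large as we like.

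(L) The identity map of $\Aff(\Delta)$ is a point-norm limit of maps $f\mapsto\sum_bf(\tau_b)e_b$, where the sum is finite, $\tau_b\in\Delta$, $e_b\ge0$ and $\sum_be_b=1$ \cite{LL}.

Suppose that $\TT^p$ acts continuously and affinely on $\Delta$. Averaging is a positive projection onto $\Aff(\Delta)^{\TT^p}$, so this space has Riesz interpolation. It is therefore the space of continuous affine functions on a Choquet simplex, namely the fixed-point set of the action. For a finite positive measure $\mu$ on $\TT^p$ and $\tau\in\Delta$, we write $\mu*\tau=\int z\tau\,d\mu(z)$, an element of the cone over $\Delta$. Affine maps on $\Delta$ are extended homogeneously to this cone. We write $z*\mu$ for the translate of $\mu$ by $z$, and $\hat\mu(n)=\int z^n\,d\mu$.

\section{Results}

\begin{dfn}
A unital $C^*$-algebra $A$ has \emph{$p$-toral traces} if there is a continuous action of $\TT^p$ on $T(A)$ by affine homeomorphisms such that
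\[
\overline{\rho_A(K_0(A))}=\Aff(T(A))^{\TT^p}.
\]
\end{dfn}

The action need not be faithful. For stably finite classifiable algebras, the trivial action satisfies the definition exactly when $A$ has real rank zero.

\begin{theorem}\label{thm:main}
Let $A$ be a unital, stably finite, classifiable $C^*$-algebra, and let $k\ge2$. Then $A$ is Morita equivalent to $C^*(\Lambda,c)$ for some $k$-graph $\Lambda$ and $2$-cocycle $c$ if and only if both of the following hold:
\begin{enumerate}
\item $A$ has $(k-1)$-toral traces;
\item $k\ge3$, or $K_1(A)$ is torsion free.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rr0}
Let $A$ be a unital, stably finite, classifiable $C^*$-algebra of real rank zero. There are a $3$-graph $\Lambda$ with $\Gg_\Lambda$ principal and a vertex $v_0$ such that $A\cong s_{v_0}C^*(\Lambda)s_{v_0}$. If $K_1(A)$ is torsion free, then $\Lambda$ can be replaced by a $2$-graph. Otherwise $A$ is not Morita equivalent to any $2$-graph algebra.
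\end{theorem}

We begin with necessity.

\begin{prop}\label{prp:necessary}
Let $A$ be unital, stably finite and classifiable, and suppose that $A$ is Morita equivalent to $C^*(\Lambda,c)$ for a $k$-graph $\Lambda$ with $k\ge2$. Then $A$ has $(k-1)$-toral traces. If $k=2$, then $K_1(A)$ is torsion free.
\end{prop}

\begin{proof}
Suppose first that $\Lambda^\infty$ has an isolated point. The corresponding corner of $C^*(\Lambda,c)$ is a twisted group algebra of a subgroup of $\ZZ^k$, and it is simple and infinite dimensional. So it is a simple noncommutative torus. Its $K$-groups are free abelian, and it has a unique trace and real rank zero \cite{BKR}. Both conclusions follow.

Now suppose that there is no isolated point. Then there is no cycle $\mu$ of degree $l\one$ with $l\ge1$. For if there were one, at $v$ say, finiteness would give $s_\mu s_\mu^*=s_v$, and hence $Z(v)=Z(\mu)=Z(\mu^2)=\cdots=\{\mu^\infty\}$.

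Put $p=k-1$, and let $\TT^p$ be the subtorus determined by the quotient map $b:\ZZ^k\to\ZZ^k/\ZZ\one$. Its fixed-point algebra is densely spanned by the $s_\mu s_\nu^*$ with $d(\mu)-d(\nu)\in\ZZ\one$. By the Cuntz--Krieger relations we may take $d(\mu),d(\nu)\in\NN\one$. So this algebra is generated by a Cuntz--Krieger family for the directed graph with edge set $\Lambda^\one$. That graph has no cycles. Therefore the fixed-point algebra is AF \cite{KPR}, and its traces are determined by their values on vertex projections.

The multiplier projections $1\otimes e_{n,n}$ of the algebra $\Bb$ in \eqref{eq:takai} sum to $1$, and each cuts $\Bb$ down to a copy of the fixed-point algebra. The class of AF algebras is closed under Morita equivalence, quotients, extensions and direct limits, so $\Bb$ is AF. When $k=2$, the Pimsner--Voiculescu sequence embeds $K_1(A)$ in the torsion-free group $K_0(\Bb)$.

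Identify $T(A)$ with the densely defined lower semicontinuous traces on $C^*(\Lambda,c)$ that take the value $1$ on the class $[1_A]$. The gauge action is trivial on $K_0$. So $\TT^p$ acts on $T(A)$, and $\rho_A$ takes invariant values. Invariant traces are determined by their restrictions to the fixed-point algebra, and hence by their values on vertex projections. By the Hahn--Banach theorem, the functions $\rho_A[s_v]$ span a dense subspace of $\Aff(T(A))^{\TT^p}$.

It remains to approximate $\frac1l\rho_A[s_v]$ from $\rho_A(K_0(A))$ for each $l\ge1$. Simplicity implies that $\Lambda$ is cofinal. Choose $L$ disjoint cylinder sets $Z(\lambda_i)\subset Z(v)$. By cofinality there is a vertex $w$ with $s(\lambda_i)\Lambda w\ne\emptyset$ for all $i$, so $L[s_w]\le[s_v]$. By cofinality and compactness, $Z(v)$ is a finite disjoint union of sets $Z(\lambda)$ with $w\Lambda s(\lambda)\neq\emptyset$. Hence $[s_v]$ is the class of a continuous function $f:Z(w)\to\NN$. The class of $\lfloor f/l\rfloor$ has image within $\|\rho_A[s_v]\|/L$ of $\frac1l\rho_A[s_v]$, and $L$ was arbitrary.
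\end{proof}

Sufficiency will follow from the next result.

\begin{prop}\label{prp:realise}
Let $p\ge1$, and let $G_0$ and $G_1$ be countable abelian groups, with $G_1$ torsion free if $p=1$. Let $\TT^p$ act continuously and affinely on a metrisable Choquet simplex $\Delta$. Let $\rho:G_0\to\Aff(\Delta)^{\TT^p}$ be a homomorphism with dense range, and let $u\in G_0$ satisfy $\rho(u)=1$.

Then there are a $(p+1)$-graph $\Lambda$, a cocycle $c$ and a vertex $v_0$ such that $C^*(\Lambda,c)$ is simple and $C=s_{v_0}C^*(\Lambda,c)s_{v_0}$ is classifiable with invariant $(G_0,u,G_1,\Delta,\rho)$. If the action is trivial, then we can take $c=1$ and $\Gg_\Lambda$ principal.
\end{prop}

We fix these data until the proposition is proved. The construction has a \emph{twisted version}, for any action, and a simpler \emph{untwisted version}, for the trivial action. Put $P=\rho(G_0)$ and $G'=\ker\rho$. Fact (D) applies to $P$.

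\smallskip
\textbf{Modules and frames.} Let $F=\ZZ[t^{\pm1}]$, $F'=F[(1-t)^{-1}]$ and $U=F'/F$. As an abelian group, $U$ is free on the elements $(1-t)^{-l}$ with $l\ge1$. The map $1-t$ is surjective on $U$, with kernel $\ZZ$.

Given a countable abelian group $G$, write $G=X/X_0$ with $X$ countable and free abelian, and put
\[
Q(G)=X\otimes F+X_0\otimes F'\subset X\otimes F'.
\]
This is a torsion-free group, and it is an extension of $G\otimes F$ by $X_0\otimes F'$. So $1-t$ is injective on $Q(G)$, with cokernel $G$. All tensor products are over $\ZZ$.

Let $I$ be the direct sum of $Q(G')$, $Q(G_1)$, $U$ and countably many copies of $F$. If $p=1$, include a further summand $G_1\otimes U$. Put $N=F\oplus I$, a countable $F$-module which is torsion free as a group. Let $\pi:N\to N$ be the projection onto the first summand, and let $\epsilon(y)=\pi(y)|_{t=1}\in\ZZ$. We write $t_i$ for the action of $t$ on the $i$th factor of $N^{\otimes p}$.

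A \emph{frame} is a nonempty finite set $W$ with a homomorphism $\phi:\ZZ^W\to N$ such that $\epsilon(w):=\epsilon(\phi(w))>0$ for all $w\in W$. For a homomorphism $B:\ZZ^W\to\ZZ^{W'}$, we write $B(w,w')$ for the coefficient of $w'$ in $Bw$.

\begin{lemma}\label{lem:frame}
Let $(W,\phi)$ be a frame, $\Ss$ a finite nonempty set of module maps $N\to I$, $Y\subset N$ a finite set, and $0<\delta<1$. Let $N_0$ be the subgroup generated by $Y$, $\im\phi$ and $t\im\phi$. Then there are a frame $(W',\phi')$, coprime positive integers $q_1,q_2$, and positive numbers $\theta_1,\theta_2$ and $\gamma(w')$, $w'\in W'$, with the following property. For each \emph{label} $\ell=(\iota,g)\in\{1,2\}\times\Ss$ there is a homomorphism $\beta_\ell:N_0\to\ZZ^{W'}$ such that
\begin{enumerate}
\item $\phi'\beta_\ell$ is the restriction of $f_\ell:=q_\iota\pi+g$ to $N_0$; and
\item the maps $B_\ell=\beta_\ell\phi$ and $R_\ell=\beta_\ell t\phi$ have $(w,w')$ entries between $(1-\delta)\theta_\iota\epsilon(w)\gamma(w')$ and $(1+\delta)\theta_\iota\epsilon(w)\gamma(w')$.
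\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_1=1$, $\theta_2=\sqrt2$ and $\Theta=\ZZ\theta_1+\ZZ\theta_2$. Let $\bar N=(\Theta\otimes F)\oplus I$, and let $\bar\epsilon:\bar N\to\Theta\subset\RR$ evaluate the first summand at $t=1$. Fact (D) applies to $\bar N$. Define $\bar f_\ell(y)=(\theta_\iota\otimes\pi(y),g(y))$, and let $L$ be generated by the groups $\bar f_\ell(N_0)$.

Consider the finitely many elements $x=\bar f_\ell(t^e\phi(w))$ with $e\in\{0,1\}$. They satisfy $\bar\epsilon(x)=\theta_\iota\epsilon(w)>0$. Fix one of them, $x_0$. For each $x$, choose rationals $a_x<\bar\epsilon(x)/\bar\epsilon(x_0)<b_x$ within a factor $1\pm\delta$ of this ratio. After clearing denominators, $x-a_xx_0$ and $b_xx_0-x$ are positive elements of $L$. By (D), the inclusion of $L$ factors through maps $\bar s:L\to\ZZ^{W'}$ and $\bar\phi:\ZZ^{W'}\to\bar N$ such that these elements and $x_0$ have positive coordinates. Then (ii) holds with $\beta_\ell=\bar s\bar f_\ell$ and $\gamma(w')=\bar s(x_0)_{w'}/\bar\epsilon(x_0)$.

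Define $\kappa:\Theta\to\ZZ$ by $\kappa(\theta_\iota)=q_\iota$, where $q_2/q_1$ is a reduced fraction close to $\sqrt2$. If it is close enough, then $\kappa$ is positive on the finitely many positive numbers $\bar\epsilon\bar\phi(w')$. So $\phi'=((\kappa\otimes1)\oplus1)\bar\phi$ defines a frame, and (i) holds.
\end{proof}

Applying $\epsilon$ to (i) gives
\begin{equation}\label{eq:weights}
\sum_{w'}B_\ell(w,w')\epsilon(w')=q_\iota\epsilon(w)=\sum_{w'}R_\ell(w,w')\epsilon(w').
\end{equation}
Suppose that we apply the lemma again, to $(W',\phi')$, and that $\ell'$ is a label for the second application. Since $f_\ell$ commutes with $t$, we have
\begin{equation}\label{eq:commute}
B_{\ell'}R_\ell=\beta_{\ell'}tf_\ell\phi=R_{\ell'}B_\ell .
\end{equation}
This holds for \emph{every} pair of labels, which is what will let us combine several $2$-graphs.

\smallskip
\textbf{Approximating the traces.} Fix a sequence of continuous complex affine functions $\zeta_1,\zeta_2,\dots$ on $\Delta$ which separates points. We choose them of norm at most $1$ and with $\zeta_i(z\tau)=z^{n(i)}\zeta_i(\tau)$ for some $n(i)\in\ZZ^p$. This is possible because the spectral subspaces have dense span.

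A \emph{stage} is a finite set $V$ with elements $x_a>0$ of $P$ and positive integers $h(a)$, for $a\in V$, such that $\sum_ah(a)x_a=1$. In the twisted version, a stage also includes maps $\nu_a$ from $\Delta$ to the positive measures on $\TT^p$. These are weak$^*$-continuous, affine and equivariant, and $\nu_a(\tau)$ has mass $x_a(\tau)$. Thus $\nu_a(\mu*\tau)=\mu*\nu_a(\tau)$.

For a family $\mu=(\mu_a)_{a\in V}$ of measures and $n\in\ZZ^p$, put $\|\mu\|_n=\sum_ah(a)|\hat\mu_a(n)|$. Call $\mu$ \emph{normalised} if its measures are positive and there is $\tau\in\Delta$ such that each $\mu_a$ has mass $x_a(\tau)$.

\begin{lemma}\label{lem:stage}
Fix a stage on $V$, an element $y>0$ of $P$, integers $L_0,q\ge1$ and $j\ge0$, and $0<\delta<1/4$. There are a stage on a set $V^+=V'\sqcup V''$ with $V''\ne\emptyset$, and a $V\times V^+$ matrix $m$ of positive integers, such that
\begin{enumerate}
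\item $x_a=\sum_bm(a,b)x_b$ and $h(b)=\sum_ah(a)m(a,b)$; the map $m:\ZZ^V\to\ZZ^{V^+}$ kills every relation among the $x_a$; and $y$ is a nonnegative integer combination of the $x_b$;
\item $m(a,b)\ge L_0$ for $b\in V''$, and $2q$ divides $m(a,b)$ for $b\in V'$.
\end{enumerate}
In the untwisted version $V'=\emptyset$. In the twisted version, $\sum_{b\in V''}h(b)x_b\le3\delta$, and for $b\in V'$ there are points $\tau_b\in\Delta$ and lists of $m(a,b)/2q$ points of $\TT^p$ with the following properties. Let $\kappa_{ab}$ be the uniform distribution on the list if $b\in V'$, and the point mass at $1$ if $b\in V''$. For a family $\mu$ on $V^+$, put
\[
(\Tr\mu)_a=\sum_bm(a,b)\,\kappa_{ab}*\mu_b,\qquad \psi(\mu)=\sum_{b\in V'}h(b)\,\mu_b*\tau_b .
\]
Write $\nu^+$ for the maps of the new stage. Then for $\|n\|_\infty\le j$, $i\le j$ and $\tau\in\Delta$:
\begin{enumerate}\setcounter{enumi}{2}
\item $\|\Tr\mu-\nu(\psi(\mu))\|_n\le4\delta$ for every normalised $\mu$;
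\item $\|\Tr\nu^+(\tau)-\nu(\tau)\|_n\le8\delta$;
\item $|\zeta_i(\psi(\nu^+(\tau)))-\zeta_i(\tau)|\le4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be the free abelian group generated by the $x_a$. In the untwisted version, apply (D) to the group generated by $P_0$ and $y$.

For the twisted version, take $\tau_b$ and $e_b$, $b\in V'$, as in (L). Let $\nu_b^0(\tau)$ be the measure with density $z\mapsto e_b(z^{-1}\tau)$. The map $\nu_b^0$ is equivariant, and its mass is an invariant function $\bar e_b\ge0$. Put $\tilde\tau=\sum_b\nu_b^0(\tau)*\tau_b\in\Delta$. For $f\in\Aff(\Delta)$,
\[
f(\tilde\tau)=\int_{\TT^p}\sum_bf(z\tau_b)\,e_b(z^{-1}\tau)\,dz .
\]
The translates of $f$ form a compact set. So by (L) we can make $f(\tilde\tau)$ uniformly close to $f(\tau)$ for any finite set of functions $f$. We arrange that, for the given $n$ and $i$,
\[
\Big|\sum_bx_a(\tau_b)\bar e_b-x_a\Big|\le\delta x_a,\quad
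\|\nu(\tilde\tau)-\nu(\tau)\|_n\le\delta,\quad
|\zeta_i(\tilde\tau)-\zeta_i(\tau)|\le\delta .
\]

Let $L$ be a large integer. Terms $o(1)$ below tend to $0$ uniformly as $L\to\infty$. For $b\in V'$, use the density of $P$ to choose $x_b\in P$ with
\[
0<Lx_b-(1-2\delta)\bar e_b<1/L .
\]
Let $\nu^+_b$ be $(1-2\delta)\nu_b^0/L$ plus the multiple of Haar measure that makes its mass $x_b$. By rounding on a fixed basis of $P_0$, choose homomorphisms $u_b:P_0\to2q\ZZ$ with $u_b(x)/L\to x(\tau_b)$. For large $L$, the homomorphism $x\mapsto x^\flat=x-\sum_{b\in V'}u_b(x)x_b$ satisfies $0<x_a^\flat\le3\delta x_a$.

Apply (D) to the group generated by $P_0^\flat$ and $y$. This gives elements $x_b>0$ and homomorphisms $u_b:P_0\to\ZZ$, for $b$ in a set $V''$, such that $x^\flat=\sum_{b\in V''}u_b(x)x_b$ and $u_b(x_a)\ge L_0$. Also $y$ is a nonnegative combination of these $x_b$. For $b\in V''$, let $\nu_b^+$ be $x_b$ times Haar measure.

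Put $m(a,b)=u_b(x_a)$ and $h(b)=u_b(1)$ for all $b\in V^+$. Then (i) and (ii) hold, and $\sum_{b\in V''}h(b)x_b=1^\flat\le3\delta$.

For $b\in V'$ we have $h(b)/L\to1$ and $m(a,b)/L\to x_a(\tau_b)>0$. So we can choose the lists so that $m(a,b)\kappa_{ab}/h(b)\to\nu_a(\tau_b)$ weak$^*$. If $\mu$ is normalised, then the terms of $\Tr\mu$ indexed by $V'$ differ from $\nu(\psi(\mu))$ by $o(1)$ in $\|\cdot\|_n$. The remaining terms contribute at most $3\delta$. This proves (iii).

Finally, $\psi(\nu^+(\tau))=(1-2\delta)\tilde\tau+o(1)$. This gives (v), and also $\|\nu(\psi(\nu^+(\tau)))-\nu(\tau)\|_n\le4\delta$. The last estimate and (iii) give (iv).
\end{proof}

\smallskip
\textbf{A labelled Bratteli diagram.} We now choose inductively frames $(W_j,\phi_j)$, stages on sets $V_j$, distinguished vertices $b_j\in V_j$, and lifts $\tilde x_a\in G_0$ of the $x_a$. Start with $W_0$ a single point, sent to $1\in F$. Let $V_0=\{b_0\}$, with $x_{b_0}=1$, $\tilde x_{b_0}=u$, and $\nu_{b_0}$ constantly equal to Haar measure. Put $V_{-1}=\emptyset$ and $\delta_j=2^{-j-3}$. Enumerate $N$ and the nonzero positive elements of $P$.

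Reserve one of the copies of $F$ in $I$ and call it $F_*$. To each vertex $a$, as it appears, assign a new copy $F_a$. Put
\[
J'=\begin{cases}Q(G_1)\otimes F_*^{\otimes(p-2)}\otimes U& \text{if } p\ge2,\\ G_1\otimes U& \text{if } p=1,\end{cases}
\]
and
\[
J_j=\Big(\Big(Q(G')\oplus\bigoplus_{a\in V_{j-1}}F_a\Big)\otimes F_*^{\otimes(p-1)}\Big)\oplus J'\subset I^{\otimes p}.
\]
Then $D_j=(\ZZ^{V_j}\otimes F^{\otimes p})\oplus(b_j\otimes J_j)$ is a direct summand of $\hat D_j=\ZZ^{V_j}\otimes N^{\otimes p}$. The passage from level $j$ to level $j+1$ has five steps.

\emph{Step 1.} For $a\in V_{j-1}$, the element
\[
\xi_a=\tilde x_a-\sum_bm_{j-1}(a,b)\tilde x_b\in G'
\]
is already known. Lift it to $\tilde\xi_a\in Q(G')$. Define $\eta_j:\hat D_j\to J_{j+1}$ by projecting onto $D_j$ and then applying
\begin{itemize}
\item the obvious isomorphism $a\otimes F^{\otimes p}\to F_a\otimes F_*^{\otimes(p-1)}$, for $a\in V_j$;
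\item the map $F_a\otimes F_*^{\otimes(p-1)}\to Q(G')\otimes F_*^{\otimes(p-1)}$ given by $1\mapsto\tilde\xi_a$ in the first factor, for $a\in V_{j-1}$; and
\item the identity on $Q(G')\otimes F_*^{\otimes(p-1)}$ and on $J'$.
\end{itemize}
The summand $F_a$ holds the class of $a$ for one step, until $\xi_a$ is known. The restriction $\eta_{j,a}$ of $\eta_j$ to $a\otimes N^{\otimes p}$ is a finite sum of maps $g_1\otimes\dots\otimes g_p$, where the $g_i:N\to I$ are module maps. Let $\Ss_j$ consist of $0$, all these $g_i$, and their negatives.

\emph{Step 2.} Apply Lemma~\ref{lem:frame} with $\Ss_j$ and $\delta_j$ to obtain $(W_{j+1},\phi_{j+1})$, $q_1$ and $q_2$. For $Y$, take the first $j$ elements of $N$ and their images under all composites of maps $f_\ell$ from consecutive earlier levels.

A \emph{multilabel} is a tuple $\bl=(\iota,g_1,\dots,g_p)\in\{1,2\}\times\Ss_j^p$. Its \emph{slots} are the labels $\ell_i=(\iota,g_i)$, and its \emph{weight} is $q_\iota^p$. Put $f_\bl=f_{\ell_1}\otimes\dots\otimes f_{\ell_p}$.

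\emph{Step 3.} There is an integer $L_0$ such that, for all $m\ge L_0$ and all $\eta\in\{0\}\cup\{\eta_{j,a}:a\in V_j\}$, we can write
\begin{equation}\label{eq:positive}
m\,\pi^{\otimes p}+\eta=\sum_\bl n_\bl f_\bl ,
\end{equation}
where each $n_\bl$ is a nonempty sum of copies of $(j+2)^{p+1}$ and $(j+3)^{p+1}$.

To see this, note that $g_1\otimes\dots\otimes g_p=\bigotimes_i(f_{(1,g_i)}-f_{(1,0)})$ is an integer combination of the $f_\bl$. So is $\pi^{\otimes p}$, because $q_1^p$ and $q_2^p$ are coprime. Since $\Ss_j=-\Ss_j$,
\[
\sum_\bl f_\bl=M\pi^{\otimes p},\qquad\text{where } M=|\Ss_j|^p(q_1^p+q_2^p).
\]
Fix an integer expression \eqref{eq:positive} for each $\eta$ and each $m\in\{0,\dots,M-1\}$. Increasing $m$ by $M$ increases every coefficient by $1$. So all the coefficients are large when $m$ is large. Every large integer is a sum of copies of the two coprime numbers above, and the claim follows.

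\emph{Step 4.} Apply Lemma~\ref{lem:stage} with this $L_0$, with $q=q_1^p$, $j$ and $\delta_j$, and with the next positive element of $P$. We obtain $V_{j+1}=V'\sqcup V''$ and $m_j$, and in the twisted version $\Tr_j$ and $\psi_j$. In the untwisted version, define $\Tr_j$ by the same formula, with every $\kappa_{ab}$ the point mass at $1$. Choose $b_{j+1}\in V''$ and the lifts $\tilde x_b$. Define
\[
\Gamma_j=m_j\otimes\pi^{\otimes p}+b_{j+1}\otimes\eta_j:\hat D_j\to\hat D_{j+1}.
\]

\emph{Step 5.} We draw edges $e$ with range $a\in V_j$ and source $b\in V_{j+1}$. They come in \emph{bundles} $\Omega\times\{1,\dots,l\}$, where $l\ge2$ and $\Omega$ is a finite $\ZZ^p$-set. The edges of a bundle share a multilabel $\bl(e)$, of weight $\wt(e)$, and a \emph{phase} $\chi(e)\in\TT^p$.

If $b\in V''$, write the $(a,b)$ entry of $\Gamma_j$ in the form \eqref{eq:positive}, and draw $n_\bl$ edges with multilabel $\bl$ and phase $1$. Group them into \emph{free} bundles, which have $l\in\{j+2,j+3\}$ and $\Omega=(\ZZ/l\ZZ)^p$ with the translation action.

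If $b\in V'$, then for each entry $z$ of the list in Lemma~\ref{lem:stage}, draw a \emph{main} bundle of two edges. It has $\Omega$ a point, multilabel $(1,0,\dots,0)$ and phase $z$.

\smallskip
This completes the induction. Call the resulting Bratteli diagram $\Sigma$. It carries an action $\alpha$ of $\ZZ^p$ which fixes vertices and preserves bundles. By construction, the $(a,b)$ entry of $\Gamma_j$ is $\sum_ef_{\bl(e)}$, summed over the edges with range $a$ and source $b$. Applying $\epsilon^{\otimes p}$ shows that the weights of these edges sum to $m_j(a,b)$. Hence
\begin{equation}\label{eq:T}
(\Tr_j\mu)_a=\sum_{r(e)=a}\wt(e)\,\chi(e)*\mu_{s(e)} .
\end{equation}
Lemma~\ref{lem:stage}(i) gives $P=\varinjlim(\ZZ^{V_j},m_j)$ as ordered groups.

\smallskip
\textbf{The higher-rank graph.} For each label $\ell$ at level $j$, choose a set $\mathsf B_\ell$ of blue arrows and a set $\mathsf R_\ell$ of red arrows. They contain $B_\ell(w,w')$ and $R_\ell(w,w')$ arrows, respectively, with range $w\in W_j$ and source $w'\in W_{j+1}$. For each $(w,w')$, identify as many blue arrows as possible with red ones, and call the set of these shared arrows $\mathsf C_\ell$.

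For labels $\ell$ and $\ell'$ at consecutive levels, \eqref{eq:commute} lets us choose a range- and source-preserving bijection $\mathsf B_\ell\mathsf R_{\ell'}\to\mathsf R_\ell\mathsf B_{\ell'}$. We choose it to be the identity on $\mathsf C_\ell\mathsf C_{\ell'}$. Each sequence of labels at consecutive levels now determines a $2$-graph.

Write $n\in\NN^{p+1}$ as $(n_0,n')$ with $n'=(n_1,\dots,n_p)$. Let $\Lambda^0=\bigsqcup_j\Lambda^0_j$, where $\Lambda^0_j=V_j\times W_j^p$. A path $\lambda$ of degree $n$ is a tuple $(\bar\lambda;\lambda_1,\dots,\lambda_p)$ in which
\begin{itemize}
\item $\bar\lambda$ is a path of length $|n|$ in $\Sigma$; and
\item $\lambda_i$ runs through the same levels, and is a path of blue degree $|n|-n_i$ and red degree $n_i$ in the $2$-graph determined by the $i$th slots of the multilabels along $\bar\lambda$.
\end{itemize}
Range and source are taken coordinatewise. Put $d'(\lambda)=n'$, and define
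\[
\lambda\mu=\big(\bar\lambda\,\alpha^{d'(\lambda)}(\bar\mu);\ \lambda_1\mu_1,\dots,\lambda_p\mu_p\big).
\]
This is well defined because $\alpha$ preserves multilabels, and it is associative. A decomposition of $n$ splits $\bar\lambda$ and each $\lambda_i$ uniquely. So $\Lambda$ is a $(p+1)$-graph. Let $v_0$ be its only vertex at level $0$. Its matrix of colour $i$ at level $j$ is
\begin{equation}\label{eq:matrices}
A_i=\sum_e e\otimes B_{\ell_1(e)}\otimes\dots\otimes R_{\ell_i(e)}\otimes\dots\otimes B_{\ell_p(e)},
\end{equation}
where $e$ also denotes the matrix unit sending $r(e)$ to $s(e)$, and no factor $R$ occurs if $i=0$. All entries of $A_i$ are positive and finite.

The product $\chi(\lambda)$ of the phases along $\bar\lambda$ defines a functor $\chi:\Lambda\to\TT^p$. Hence
\[
c(\lambda,\mu)=\chi(\mu)^{d'(\lambda)}
\]
is a $2$-cocycle. In the untwisted version $c=1$. Put $C=s_{v_0}C^*(\Lambda,c)s_{v_0}$.

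\begin{lemma}\label{lem:simple}
The algebra $C^*(\Lambda,c)$ is simple, and $C$ is $\Zz$-stable. In the untwisted version $\Gg_\Lambda$ is principal.
\end{lemma}

\begin{proof}
Each vertex is joined to every vertex at a later level, so $\Lambda$ is cofinal. An infinite path $x$ has a base path $\bar x$ in $\Sigma$. The base path of $\sigma^nx$ is obtained by deleting $|n|$ edges from $\bar x$ and applying $\alpha^{-n'}$.

Suppose that $\sigma^nx=\sigma^{\tilde n}x$. Comparing levels gives $|n|=|\tilde n|$, and then $\alpha^{n'-\tilde n'}$ fixes all late edges of $\bar x$. If $\bar x$ passes through infinitely many free bundles, then $n'=\tilde n'$, because their moduli tend to infinity. So $n=\tilde n$. Every vertex is the range of such a path, and in the untwisted version every path is of this kind. This proves simplicity and the last assertion.

Fix a bundle $\Omega\times\{1,\dots,l\}$ between levels $j$ and $j+1$, and a vertex $v$ at level at most $j$. Choose $n$ so large that the paths in $v\Lambda^n$ reach level $j+1$. For $i,i'\le l$, put
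\[
e_{ii'}(v)=\sum s_\lambda s_{\lambda'}^* .
\]
Here $\lambda$ ranges over the paths in $v\Lambda^n$ whose base path uses an edge $(o,i)$ of the bundle, and $\lambda'$ is obtained by replacing that edge with $(o,i')$.

The replacement respects composition and preserves $d$ and $\chi$. So the Cuntz--Krieger relations show that $e_{ii'}(v)$ does not depend on $n$, and that
\[
s_\mu e_{ii'}(s(\mu))=e_{ii'}(r(\mu))s_\mu
\]
whenever $s(\mu)$ is at level at most $j$. As the bundle varies, the $e_{ii'}(v_0)$ are matrix units for a unital finite-dimensional subalgebra of $C$ with no abelian summand. This subalgebra commutes with every $s_\mu s_\nu^*\in C$ whose source is at level at most $j$. Thus $C$ is approximately divisible, and so $\Zz$-stable \cite[Theorem~2.3]{TW}.
\end{proof}

For $v=(a,w)\in\Lambda^0$ with $w=(w_1,\dots,w_p)$, write $\epsilon(w)=\prod_i\epsilon(w_i)$.

\begin{lemma}\label{lem:K}
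The algebra $C$ is nuclear and satisfies the UCT, and $K_1(C)\cong G_1$. The vertex classes generate $K_0(C)$. There is an isomorphism $K_0(C)\cong G_0$ which sends $[s_{v_0}]$ to $u$, and sends each $[s_{(a,w)}]$ to an element whose image under $\rho$ is $\epsilon(w)x_a$.
\end{lemma}

\begin{proof}
Let $D=\varinjlim(\hat D_j,\Gamma_j)$. Each $\Gamma_j$ factors through the projection onto $D_j$ and takes values in $D_{j+1}$. So also $D=\varinjlim D_j$.

Put $\Phi_j=1\otimes\phi_j^{\otimes p}:\ZZ^{\Lambda^0_j}\to\hat D_j$. By \eqref{eq:matrices} and Lemma~\ref{lem:frame}(i),
\[
\Phi_{j+1}A_i=t_i\Gamma_j\Phi_j,\qquad\text{where } t_0=1.
\]
Since $N$ is torsion free, $\ker\Phi_j$ is spanned by tensors with one factor in $\ker\phi_j$. Each $B_\ell$ kills $\ker\phi_j$, so $A_0$ kills $\ker\Phi_j$. By the choice of $Y$ in Step~2, every element of $\hat D_j$ is eventually carried into the image of some $\Phi_{j'}$. Hence the $\Phi_j$ induce an isomorphism $\varinjlim(\ZZ^{\Lambda^0_j},A_0)\cong D$.

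Use \eqref{eq:takai} with $b(n)=n'$. For $n\in\ZZ^{p+1}$ with $|n|\ge0$, the elements
\[
s_\mu s_\nu^*\otimes e_{n'-d'(\mu),\,n'-d'(\nu)},\qquad s(\mu)=s(\nu)\in\Lambda^0_{|n|},
\]
are matrix units. This is because two such paths with the same range and the same $d'$ have the same degree. They span a finite-dimensional algebra $\Bb_n$, and $\Bb_n\subset\Bb_{n+e_i}$ with multiplicity matrix $A_i$. So $\Bb$ is AF. Moreover
\[
[s_v\otimes e_{n',n'}]\mapsto t_1^{-n_1}\cdots t_p^{-n_p}\Phi_j(v),\qquad v\in\Lambda^0_j,
\]
defines an isomorphism $K_0(\Bb)\cong D$. Under it, the generators of $\ZZ^p$ act as the $t_i^{-1}$. Nuclearity and the UCT follow from \eqref{eq:takai}.

We apply the Pimsner--Voiculescu sequence $p$ times. Consider the action of $1-t_i$ on $D_j/(1-t_1,\dots,1-t_{i-1})D_j$. By the properties of $F$, $Q(\cdot)$ and $U$, it is injective for $i<p$. For $i=p$, its kernel is $G_1$, coming from $J'$, and its cokernel is $\ZZ^{V_j}\oplus\ZZ^{V_{j-1}}\oplus G'$. The map $\Gamma_j$ is the identity on these kernels. On the cokernels it induces
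\[
(y,y',\xi)\mapsto\Big(m_jy,\ y,\ \xi+\sum_ay'_a\xi_a\Big).
\]
So the first $p-1$ crossed products have trivial $K_1$. For the last one, $K_1=G_1$, and $K_0$ is the direct limit of the cokernels. This limit is a quotient of $D$, so it is generated by vertex classes.

The maps
\[
(y,y',\xi)\mapsto\sum_ay_a\tilde x_a+\sum_ay'_a\xi_a+\xi\in G_0
\]
are compatible, by the definition of $\xi_a$. They are jointly surjective, because the $x_a$ generate $P$. Suppose that $(y,y',\xi)$ maps to $0$. Then $\sum_ay_ax_a=0$, so $m_jy=0$. Two levels later the first two coordinates vanish, and hence so does the third. Thus the limit is $G_0$. Finally, the class of $(a,w)$ has first coordinate $\epsilon(w)a$, and the class of $v_0$ is $(b_0,0,0)$.
\end{proof}

It remains to find the traces. Let $\Hh$ be the set of sequences $(\mu^{(j)})_{j\ge0}$, where $\mu^{(j)}$ is a family of positive measures on $\TT^p$ indexed by $V_j$, such that $\mu^{(j)}=\Tr_j\mu^{(j+1)}$ and $\mu_{b_0}$ has mass $1$. The masses of such a sequence define a state on $\varinjlim\ZZ^{V_j}=P$. So each $\mu^{(j)}$ is normalised, by (D). With the product of the weak$^*$ topologies, $\Hh$ is compact and convex.

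\begin{lemma}\label{lem:harmonic}
Let $(\mu_v)_{v\in\Lambda^0}$ be finite positive measures on $\TT^p$, with $\mu_{v_0}$ of mass $1$. Then
\begin{equation}\label{eq:harmonic}
\mu_v=\sum_{\lambda\in v\Lambda^{e_i}}\chi(\lambda)*\mu_{s(\lambda)}\quad\text{for all $v$ and $0\le i\le p$}
\end{equation}
if and only if $\mu_{(a,w)}=\epsilon(w)\mu_a$ for some element $(\mu_a)$ of $\Hh$.
\end{lemma}

\begin{proof}
The ``if'' direction follows from \eqref{eq:weights}, \eqref{eq:T} and \eqref{eq:matrices}. Conversely, assume \eqref{eq:harmonic}. By Lemma~\ref{lem:frame}(ii), for each $a\in V_j$ there is a measure $\mu'_a$ such that
\[
(1-\delta_j)^p\epsilon(w)\mu_a'\le\mu_{(a,w)}\le(1+\delta_j)^p\epsilon(w)\mu_a'\quad\text{for all }w.
\]
By \eqref{eq:harmonic} and \eqref{eq:weights}, inequalities with the same constants hold at every earlier level, with $\mu'$ replaced by its image under the maps $\Tr$. Letting $j\to\infty$ shows that $\mu_{(a,w)}/\epsilon(w)$ does not depend on $w$. Now \eqref{eq:harmonic} reduces to $\mu^{(j)}=\Tr_j\mu^{(j+1)}$.
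\end{proof}

Apply this lemma to multiples of Haar measure. It shows that the invariant probability measures for $\Gg_\Lambda|_{Z(v_0)}$ are exactly those given by
\begin{equation}\label{eq:measures}
\mathsf m(Z(\lambda))=\epsilon(w)x_a(\tau),\qquad s(\lambda)=(a,w),
\end{equation}
for $\tau\in\Delta$.

\begin{lemma}\label{lem:HDelta}
In the twisted version there is an affine homeomorphism $\Psi:\Delta\to\Hh$ such that $\Psi(\tau)_a$ has mass $x_a(\tau)$ for all $a$.
\end{lemma}

\begin{proof}
Each $\Tr_j$ is contractive for each seminorm $\|\cdot\|_n$. By Lemma~\ref{lem:stage}(iv), the limits
\[
\Psi(\tau)^{(j)}=\lim_l\Tr_j\cdots\Tr_{l-1}\nu^{(l)}(\tau)
\]
exist, uniformly in $\tau$ for each Fourier coefficient. So $\Psi$ is a continuous affine map into $\Hh$ with the stated masses, and
\begin{equation}\label{eq:close}
\|\Psi(\tau)^{(j)}-\nu^{(j)}(\tau)\|_n\le2^{1-j}\qquad\text{for }\|n\|_\infty\le j.
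\end{equation}

The definition of $\psi_j$ gives $|\zeta_i(\psi_j(\mu))-\zeta_i(\psi_j(\mu'))|\le\|\mu-\mu'\|_{n(i)}$. So \eqref{eq:close} and Lemma~\ref{lem:stage}(v) give
\[
\zeta_i(\tau)=\lim_j\zeta_i\big(\psi_j(\Psi(\tau)^{(j+1)})\big).
\]
Hence $\Psi$ is injective.

Let $\mu\in\Hh$. The element $\psi_j(\mu^{(j+1)})$ of the cone has mass in $[1-3\delta_j,1]$. Normalise it to obtain $\tau^j\in\Delta$. By Lemma~\ref{lem:stage}(iii) and \eqref{eq:close}, $\|\mu^{(j)}-\Psi(\tau^j)^{(j)}\|_n\to0$ for each $n$. Contractivity gives $\Psi(\tau^j)\to\mu$. The image of $\Psi$ is compact, so it contains $\mu$.
\end{proof}

\begin{lemma}\label{lem:traces}
There is an affine homeomorphism $\Delta\to T(C)$ under which the trace corresponding to $\tau$ takes the value $\epsilon(w)x_a(\tau)$ on $[s_{(a,w)}]$.
\end{lemma}

\begin{proof}
The functors $\chi$ and $d'$ extend to continuous $1$-cocycles on $\Gg_\Lambda$. Put $\omega(g,g')=\chi(g')^{d'(g)}$. The indicator functions of the sets $Z(\lambda,s(\lambda))$ form a $c$-twisted Cuntz--Krieger family which generates $C^*(\Gg_\Lambda,\omega)$. By simplicity, $C=C^*(\Gg,\omega)$, where $\Gg=\Gg_\Lambda|_{Z(v_0)}$.

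In the untwisted version $\Gg$ is principal, so the traces are the invariant measures. These are given by \eqref{eq:measures}, and the $x_a$ separate the points of $\Delta$. This proves the lemma in that case.

Now consider the twisted version. Call an edge of $\Lambda$ \emph{good} if its base edge lies in a main bundle and each of its $p$ arrows is shared. A good edge has a version of each colour. On a pair of consecutive good edges, the factorisation rules only exchange the colours. So if one factorisation of a path consists of good edges, then every factorisation does. Call an infinite path $x$ good if all its edges are good. For such a path, $\sigma^nx$ depends only on $|n|$.

Factorise each $x\in Z(v_0)$ by cycling through the colours, and let $\mathsf m$ be an invariant measure. By \eqref{eq:weights} and \eqref{eq:measures}, the base edge leaving level $j$ lies in a free bundle with probability $\sum_{b\in V''}h(b)x_b(\tau)\le3\delta_j$. By Lemma~\ref{lem:frame}(ii), each of the $p$ arrows at that level fails to be shared with probability at most $2\delta_j$. Therefore
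\begin{equation}\label{eq:good}
\mathsf m\{x:\sigma^{l\one}x\text{ is not good}\}\to0\quad\text{as }l\to\infty,\ \text{uniformly in }\mathsf m.
\end{equation}
So almost every point has isotropy group $\{n\in\ZZ^{p+1}:|n|=0\}$, which $d'$ identifies with $\ZZ^p$.

An isotropy element $y$ lies in some $Z(\mu,\nu)$ with $\bar\mu=\bar\nu$, so $\chi(y)=1$. Hence $\omega$ is trivial on the isotropy, and the states $\varphi_x$ in \eqref{eq:trace} are probability measures on $\TT^p$. Conjugation by $g\in\Gg$ sends $W_y$ to $\chi(g)^{-d'(y)}W_{gyg^{-1}}$. So equivariance of the field says that $\varphi_{r(g)}=\chi(g)*\varphi_{s(g)}$.

By disintegration, the pairs $(\mathsf m,(\varphi_x))$ are thus the probability measures $\tilde{\mathsf m}$ on $Z(v_0)\times\TT^p$ that are invariant for the action $g\cdot(s(g),z)=(r(g),\chi(g)z)$. These correspond to the solutions of \eqref{eq:harmonic} through
\[
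\tilde{\mathsf m}(Z(\lambda)\times\,\cdot\,)=\chi(\lambda)*\mu_{s(\lambda)},\qquad\lambda\in v_0\Lambda .
\]
Lemma~\ref{lem:harmonic} now gives an affine bijection $T(C)\to\Hh$.

To see that it is continuous, fix $\lambda\in v_0\Lambda$ and $n,\tilde n\in\NN^{p+1}$ with $|n|=|\tilde n|$. Let $f_l\in C$ be the indicator function of the compact open set
\[
\{(x,n-\tilde n,y):x,y\in Z(\lambda),\ \sigma^{n+l\one}x=\sigma^{\tilde n+l\one}y\}.
\]
By \eqref{eq:trace} and \eqref{eq:good}, the value of a trace on $f_l$ converges to the Fourier coefficient of $\chi(\lambda)*\mu_{s(\lambda)}$ at $n'-\tilde n'$, uniformly over $T(C)$. So the bijection is continuous, and hence a homeomorphism. Compose its inverse with $\Psi$. The value of the resulting trace on $[s_v]$ is the mass of $\mu_v$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:realise}]
Lemmas \ref{lem:simple} and~\ref{lem:K} show that $C$ is classifiable, with the required $K$-groups and unit class. Lemma~\ref{lem:traces} identifies $T(C)$ with $\Delta$. The pairing agrees with $\rho$ on the vertex classes, and these generate $K_0(C)$. For the last assertion, use the untwisted version.
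\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and~\ref{thm:rr0}]
The necessity statements are Proposition~\ref{prp:necessary}. Suppose that (i) and (ii) of Theorem~\ref{thm:main} hold, and apply Proposition~\ref{prp:realise} to the invariant of $A$ with $p=k-1$. The classification theorem gives $A\cong C$, and $C$ is a full corner of $C^*(\Lambda,c)$. If $A$ has real rank zero, then $\rho_A$ has dense range, so we may use the trivial action. Take $p=2$, or $p=1$ if $K_1(A)$ is torsion free.
\end{proof}

\begin{cor}\label{cor}
Let $A$ be a unital, stably finite, classifiable $C^*$-algebra.
\begin{enumerate}
\item Suppose that the extreme boundary of $T(A)$ is countable, or more generally contains no nonconstant path. Then $A$ is Morita equivalent to the $C^*$-algebra of a higher-rank graph if and only if $A$ has real rank zero.
\item If $A$ has real rank zero, then $A$ is the $C^*$-algebra of a minimal principal \'etale groupoid whose unit space is a Cantor set. In particular, $A$ has a $C^*$-diagonal with Cantor spectrum.
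\end{enumerate}
\end{cor}

\begin{proof}
In (i), a torus action must fix every extreme point, so it is trivial. Apply Proposition~\ref{prp:necessary} and Theorem~\ref{thm:rr0}; a simple $1$-graph algebra which is stably finite is AF. For (ii), take $\Gg_\Lambda|_{Z(v_0)}$, with $\Lambda$ as in Theorem~\ref{thm:rr0}.
\end{proof}

\appendix
\section{Torus actions and traces}\label{app}

We illustrate the first condition of Theorem~\ref{thm:main} when $T(A)$ is the simplex of probability measures on a compact metric space $Y$. Affine actions on $T(A)$ then come from actions on $Y$. So $A$ has $p$-toral traces exactly when the closure of $\rho_A(K_0(A))$ is $C(Y/\TT^p,\RR)$ for some action of $\TT^p$ on $Y$.

Suppose that $\rho_A(K_0(A))$ is a dense group of constant functions. Then the action must be transitive. If $Y=[0,1]$, then $A$ is not Morita equivalent to a twisted $k$-graph algebra for any $k$. If $Y=\TT^p$ with $p\ge2$, then $A$ is Morita equivalent to one exactly when $k\ge p+1$. So the classes in Theorem~\ref{thm:main} increase strictly with $k$.

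Finally, let $Y=S^3$, and let $h:S^3\to S^2$ be the Hopf map. Proposition~\ref{prp:realise} gives a corner $A$ of a twisted $2$-graph algebra for which the closure of $\rho_A(K_0(A))$ is $C(S^2,\RR)$. We claim that $A$ is not Morita equivalent to any untwisted $C^*(\Lambda)$.

If it were, the proof of Proposition~\ref{prp:necessary} would give a subtorus of the gauge torus whose orbits in $S^3$ are the fibres of $h$. Let $a\mapsto\bar a$ be the conjugate-linear automorphism of $C^*(\Lambda)$ that fixes every $s_\lambda$, and put $\tau^\circ(a)=\overline{\tau(\bar a)}$. The traces $\tau$ and $\tau^\circ$ agree on vertex projections. So they have the same average over the subtorus, and they agree on $K_0$. Thus $\tau\mapsto\tau^\circ$ restricts to a homeomorphism $\iota$ of $S^3$ with $h\circ\iota=h$.

We also have $\iota(z\tau)=z^{-1}\iota(\tau)$. So $\iota$ reverses the orientation of every fibre, and hence has degree $-1$. This contradicts $h\circ\iota=h$, because $h$ generates $\pi_3(S^2)\cong\ZZ$.

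\end{document}
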